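\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Forced mean curvature flow without coercivity]{Level-set forced mean curvature flow with the Neumann boundary condition and no coercivity}
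\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the level-set equation for mean curvature flow with a force $c(x)$ in a bounded, possibly nonconvex domain, under the right angle condition. Time-uniform Lipschitz bounds and convergence as $t\to\infty$ are known when $c$ is coercive. For an arbitrary $c\in C^1$ and in every dimension, we prove a time-uniform Lipschitz estimate in the mean over the forces $c-s$, $s\in\R$. For all but countably many $s$, we show that every solution converges as $t\to\infty$, and that all solutions are globally Lipschitz up to relabeling if and only if the energy has no nontrivial local minimizer. For a fixed force, we obtain the global Lipschitz estimate under a condition weaker than coercivity, and prove that the large time profile is then a constant.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the problem
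\begin{equation}\label{eq:main}
\begin{cases}
u_t=\cM u+c(x)|Du| &\text{in }\Omega\times(0,\infty),\\
\partial_\nn u=0 &\text{on }\partial\Omega\times(0,\infty),\\
u(\cdot,0)=u_0 &\text{on }\Ob,
\end{cases}
\qquad \cM u:=|Du|\div\Big(\frac{Du}{|Du|}\Big).
\end{equation}
Throughout, $\Omega\subset\R^n$, $n\ge2$, is a bounded connected open set of class $C^{2,\theta}$, $0<\theta<1$, with outer unit normal $\nn$, and the force $c$ lies in $C^1(\Ob)$. For $u_0\in C(\Ob)$ there is a unique viscosity solution. We call it \emph{globally Lipschitz} if it is Lipschitz on $\Ob\times[0,\infty)$. Put
\[
\cD=\{g\in C^{2,\theta}(\Ob):\partial_\nn g=0\text{ on }\partial\Omega\}.
\]
Let $\kappa(y)$ be the least principal curvature of $\partial\Omega$ at $y$ (positive for a ball), and let $C_0=\max_{\partial\Omega}(-\kappa)$. Let $R$ be the largest number with $B(y-R\nn(y),R)\subset\Omega$ for all $y\in\partial\Omega$.

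Jang, Kwon, Mitake and Tran \cite[Theorems 1.2 and 1.3]{JKMT} proved that if
\begin{equation}\label{cond:JKMT}
\frac{c^2}{n}-|Dc|>\max\Big\{0,\ C_0|c|+\frac{nC_0}{R}\Big\}\quad\text{on }\Ob,
\end{equation}
then every solution with $u_0\in\cD$ is globally Lipschitz and converges to a stationary solution. They identified the limit in the radial case and left its general description open. They also gave examples, violating \eqref{cond:JKMT}, in which the gradient is unbounded. The weakest coercivity condition known to us is that of Jang \cite[Theorem 1.2 and the comments after it]{J}. For \eqref{eq:main} on a $C^3$ domain it reads
\begin{equation}\label{cond:J}
\frac{c^2}{n-1}-|Dc|>\max\Big\{0,\ C_0|c|+\frac{(n-1)C_0}{R}+\operatorname{sgn}(C_0)C_0^2\Big\}\quad\text{on }\Ob .
\end{equation}
Both conditions require in particular that $c$ never vanish. Our aim is to find out what is true without them.

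\medskip
For $s\in\R$, let $u^s$ denote the solution of \eqref{eq:main} with force $c-s$. Our first result is a time-uniform Lipschitz estimate which needs no condition on $c$, on the curvature of $\partial\Omega$, or on the regularity of $u_0$.

\begin{theorem}\label{thm:mean}
For each $N\ge1$ there is $K>0$, depending only on $N$, $\Omega$ and $\|c\|_{C^1}$, such that the following holds for all $u_0\in C(\Ob)$, $x,y\in\Ob$ and $t>0$. If $s,s'\in[-N,N]$, then
\begin{equation}\label{eq:harnack}
u^{s'}(y,t)\le u^{s}(x,t)\qquad\text{whenever}\quad s'-s\ge K\Big(1+\frac1t\Big)|x-y|.
\end{equation}
Moreover,
\begin{equation}\label{eq:mean}
\int_{-N}^{N}|u^s(x,t)-u^s(y,t)|\,ds\le K\Big(1+\frac1t\Big)(\osc u_0)\,|x-y|.
\end{equation}
\end{theorem}

By the examples in \cite{JKMT}, the integration in \eqref{eq:mean} cannot be omitted. For a single force we use the following condition.

\begin{itemize}
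\item[(W)] There are $\gamma>0$, a positive $\psi\in C(\Ob)$ and a bounded set $\Phi\subset C^2(\Ob)$ with this property. For each $x\in\Ob$ some $\varphi\in\Phi$ satisfies $\varphi\le\psi$ on $\Ob$, $\varphi(x)=\psi(x)$, and, at the point $x$,
\begin{align*}
\Delta\varphi-D^2\varphi\,e\cdot e+e\cdot(cD\varphi-\varphi Dc)+\frac{c^2\varphi}{n-1}&\ge\gamma\quad\text{for all }|e|=1, &&\text{if }x\in\Omega,\\
\kappa\varphi-\partial_\nn\varphi&\ge\gamma, &&\text{if }x\in\partial\Omega.
\end{align*}
\end{itemize}
If $\psi\in C^2(\Ob)$, one may take $\Phi=\{\psi\}$.

\begin{theorem}\label{thm:W}
Assume {\rm(W)}. Then the solution of \eqref{eq:main} is globally Lipschitz for every $u_0\in\cD$. For every $u_0\in C(\Ob)$, it converges uniformly to a constant as $t\to\infty$.
\end{theorem}

\begin{corollary}\label{cor:W}
Condition {\rm(W)} holds in each of the following cases.
\begin{itemize}
\item[(i)] $\frac{c^2}{n-1}-|Dc|>\max\{C_0,0\}\big(|c|+\frac{n-1}{R}\big)$ on $\Ob$.
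\item[(ii)] $c\in C^2(\Ob)$ is positive, $\Delta c-\lambda_{\max}(D^2c)+\frac{c^3}{n-1}>0$ on $\Ob$, and $\partial_\nn c<\kappa c$ on $\partial\Omega$.
\item[(iii)] $\kappa>0$ on $\partial\Omega$, and $\|c\|_{C^1}$ is below a constant depending on $\Omega$.
\end{itemize}
\end{corollary}

Each of \eqref{cond:JKMT} and \eqref{cond:J} implies (i). In particular, the large time profile in \cite[Theorem 1.3]{JKMT} is always a constant. Case (ii) covers every positive affine force on a closed ball, and case (iii) allows $c$ to change sign. Neither is covered by \eqref{cond:JKMT} or \eqref{cond:J}.

Next we remove the hypothesis from the convergence theorem altogether, for all but countably many $s$. The limit may now be discontinuous.

\begin{theorem}\label{thm:conv}
There is a countable set $\cE\subset\R$, depending only on $\Omega$ and $c$, with the following property. For each $s\notin\cE$ there is a Lebesgue null set $Z\subset\Ob$ such that, for every $u_0\in C(\Ob)$, the limit
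\[
v(x)=\lim_{(y,t)\to(x,\infty)}u^s(y,t)
\]
exists at all $x\in\Ob\setminus Z$. In particular, $u^s(\cdot,t)\to v$ in $L^p(\Omega)$ for $p<\infty$. The upper and lower semicontinuous envelopes of $v$, taken along $\Ob\setminus Z$, are respectively a viscosity subsolution and supersolution of
\begin{equation}\label{eq:stat}
-\cM v-(c-s)|Dv|=0\ \text{ in }\Omega,\qquad \partial_\nn v=0\ \text{ on }\partial\Omega.
\end{equation}
\end{theorem}

Our last result gives a necessary and sufficient condition for time-uniform regularity. For $E\subset\Omega$ of finite perimeter in $\Omega$, set
\[
J_c(E)=\Per(E;\Omega)-\int_Ec\,dx .
\]
Let $\partial E$ be the set of $x\in\Ob$ all of whose neighborhoods meet both $E$ and $\Omega\setminus E$ in positive measure. We call $E$ a \emph{nontrivial local minimizer} of $J_c$ if $0<|E|<|\Omega|$ and, for some $r>0$, we have $J_c(E)\le J_c(F)$ whenever $E\triangle F\subset\{\dist(\cdot,\partial E)<r\}$ up to a null set.

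\begin{theorem}\label{thm:iff}
The countable set $\cE$ can be chosen so that, for every $s\notin\cE$, the following are equivalent.
\begin{itemize}
\item[(a)] $J_{c-s}$ has no nontrivial local minimizer.
\item[(b)] For every $u_0\in\cD$ there is a strictly increasing $\Theta\in C^1(\R)$ such that $\Theta(u^s)$ is globally Lipschitz.
\item[(c)] For every $u_0\in\cD$, $u^s$ is uniformly continuous on $\Ob\times[0,\infty)$.
\item[(d)] For every $u_0\in C(\Ob)$, $u^s(\cdot,t)$ converges uniformly to a constant.
\end{itemize}
If they fail, then $\sum_{m\ge1}\|Du^s(\cdot,m)\|_{L^\infty}^{-1}<\infty$ for some $u_0\in\cD$.
\end{theorem}

The function $\Theta(u^s)$ in (b) solves the same equation and has the same level sets as $u^s$. Theorem \ref{thm:iff} is false without an exceptional set (Remark \ref{rem:exc}). We do not know whether $\Theta$ can be omitted in (b), or whether convergence can actually fail for some $s\in\cE$. We do not claim that (W) is necessary.

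\medskip
The proofs rest on following all the forces $c-s$ at once, by means of the auxiliary equation
\begin{equation}\label{eq:h}
h_t=\cM h+(c(x)-h)|Dh|\ \text{ in }\Omega\times(0,\infty),\qquad\partial_\nn h=0\ \text{ on }\partial\Omega\times(0,\infty).
\end{equation}
The level set $\{h=s\}$ moves with force $c-s$. In the Bernstein method, the term $-h|Dh|$ contributes a quadratic absorption which dominates both $Dc$ and the boundary curvature. Hence $h$ is globally Lipschitz and converges uniformly for every $c$. Reading these facts level by level gives Theorems \ref{thm:mean} and \ref{thm:conv}.

Several ingredients come from earlier work. The multiplier in the Bernstein method, and the quadratic multipliers used for Corollary \ref{cor:W}(i), are from \cite{JKMT}. The constant $n-1$ appears in \cite{J}, and such coercivity conditions go back to \cite{LS}. Case (iii) extends the estimates for $c\equiv0$ in strictly convex domains in \cite{MWW,J}. The Lyapunov argument for Lipschitz solutions is that of \cite{GTZ,JKMT}. Equation \eqref{eq:h} is a parabolic relative of the Rudin--Osher--Fatemi problem, whose level sets minimize $J_{c-s}$ \cite{C} and whose Lipschitz regularity was obtained by the Bernstein method in \cite{P}. Discarding a small set of parameters by monotonicity is in the spirit of Struwe \cite{S} and of Hirsch's generic convergence theory \cite{H}.

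Among other results on long time behavior, we mention \cite{GOS} for $c\equiv0$ in convex cylinders, \cite{CN} for graphs, \cite{FJM} for flat flows in the plane, and \cite{MS} for unforced flows in closed $3$-manifolds. We know of no earlier convergence theorem for \eqref{eq:main} with general domain, force and initial data.

\subsection*{Organization of the paper}
Section \ref{sec:pre} relates \eqref{eq:h} to \eqref{eq:main} and sets up an approximation. Section \ref{sec:lip} contains the gradient estimates, and Section \ref{sec:time} the proof of Theorem \ref{thm:conv}. In Section \ref{sec:trap} we describe a mechanism for gradient growth and finish the proof of Theorem \ref{thm:W}. Theorem \ref{thm:iff} is proved in Section \ref{sec:min}.

\section{Preliminaries}\label{sec:pre}

Equations and boundary conditions are understood in the viscosity sense, as in \cite[Definition 2.1]{JKMT}. A solution \emph{with force $f$} is a solution of the first two lines of \eqref{eq:main} with a continuous function $f(x,t)$ in place of $c$. Thus a continuous solution $h$ of \eqref{eq:h} is a solution with force $c-h$. We use three standard facts; see \cite{GS}, \cite{G} and \cite[Proposition 2.2]{JKMT}.
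\begin{itemize}
\item For a force in $C^1(\Ob)$, a subsolution which starts below a supersolution stays below it.
\item If $u$ is a solution with force $f$, so is $\Theta(u)$ for every continuous nondecreasing $\Theta$.
\item Sub- and supersolutions are stable under locally uniform and half-relaxed limits.
\end{itemize}

For $g\in C^\infty(\Ob)$, the Neumann resolvents $(1-\tau\Delta)^{-1}g$ belong to $\cD$ and tend to $g$ uniformly and in $H^1(\Omega)$ as $\tau\to0$. In particular $\cD$ is dense in $C(\Ob)$. We write $S^c_tu_0$ for the solution of \eqref{eq:main} at time $t$. The semigroup $S^c_t$ is nondecreasing in $u_0$ and in $c$, commutes with continuous nondecreasing $\Theta$, and is nonexpansive in $C(\Ob)$. Its values lie in $[\min u_0,\max u_0]$.

\begin{lemma}\label{lem:loc}
Let $z$ be a continuous solution with force $f$. Let $\Theta$ be continuous, nondecreasing, and locally constant outside a closed interval $I$. If $f\le c$ on $\{z\in I\}$, then $\Theta(z)$ is a subsolution with force $c$. If $f\ge c$ on $\{z\in I\}$, it is a supersolution with force $c$.
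\end{lemma}

\begin{proof}
The function $\Theta(z)$ is a solution with force $f$. At points of $\{z\in I\}$ the claim follows from the monotonicity of the equation in the force. Near any other point $\Theta(z)$ is constant, and constants are solutions with every force.
\end{proof}

\begin{lemma}\label{lem:sign}
Let $h$ be a continuous solution of \eqref{eq:h} with $h(\cdot,0)=g$. For all $s$, $x$ and $t$,
\begin{equation}\label{eq:sign}
h(x,t)>s\ \Longrightarrow\ S^{c-s}_tg(x)>s,\qquad
h(x,t)<s\ \Longrightarrow\ S^{c-s}_tg(x)<s.
\end{equation}
Any two continuous solutions satisfy $\|(h_1-h_2)(\cdot,t)\|_\infty\le\|(h_1-h_2)(\cdot,0)\|_\infty$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:loc} with $I=[s,\infty)$, $\max\{h,s\}$ is a subsolution with force $c-s$. Hence it is at most $\max\{S^{c-s}_tg,s\}$. This gives the first implication, and the second is symmetric.

Let $g_i=h_i(\cdot,0)$ and $\delta=\|g_1-g_2\|_\infty$. If $h_2(x,t)<s<h_1(x,t)-\delta$ for some $s$, then \eqref{eq:sign} gives
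\[
s+\delta<S^{c-s-\delta}_tg_1(x)\le S^{c-s}_tg_2(x)+\delta<s+\delta,
\]
which is absurd. So $h_1\le h_2+\delta$, and likewise $h_2\le h_1+\delta$.
\end{proof}

We approximate \eqref{eq:main} and \eqref{eq:h} together. Let $\sigma\in\{0,1\}$, $\ep\in(0,1)$ and $g\in\cD$. Choose $c_\ep\in C^\infty(\Ob)$ with $\|c_\ep-c\|_{C^1}\le\ep$, and consider
\begin{equation}\label{eq:ep}
\begin{cases}
u_t=w\,(\div\nu+c_\ep-\sigma u)&\text{in }\Omega\times(0,\infty),\\
\partial_\nn u=0&\text{on }\partial\Omega\times(0,\infty),\\
u(\cdot,0)=g&\text{on }\Ob,
\end{cases}
\qquad w=\sqrt{\ep^2+|Du|^2},\quad\nu=\frac{Du}{w}.
\end{equation}

\begin{proposition}\label{prop:ep}
Let $\|g\|_\infty\le N$. Problem \eqref{eq:ep} has a global classical solution. There are constants $M=M(g,c)$ and $C=C(\Omega,\|c\|_{C^1},N)$, independent of $\ep$, such that
\begin{align}
|u_t|&\le Me^{-\sigma\ep t},\qquad w\le Ce^{Ct}(1+\|Dg\|_\infty),\label{eq:local}\\
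|u|&\le C\quad\text{and}\quad w\le C\Big(1+\frac1t\Big)\qquad\text{if }\sigma=1.\label{eq:universal}
\end{align}
Furthermore,
\begin{equation}\label{eq:energy}
\frac{d}{dt}\int_\Omega\Big(w-c_\ep u+\frac\sigma2u^2\Big)dx=-\int_\Omega\frac{u_t^2}{w}\,dx.
\end{equation}
\end{proposition}

We prove this in Section \ref{sec:lip}. By \eqref{eq:local}, a subsequence of the solutions converges locally uniformly as $\ep\to0$. By the usual stability argument \cite{ES,BG,JKMT}, the limit is a viscosity solution of \eqref{eq:main} if $\sigma=0$, and of \eqref{eq:h} if $\sigma=1$. It is unique, by comparison and by Lemma \ref{lem:sign} respectively, so the whole family converges. Since $\Omega$ is a connected $C^2$ domain, gradient bounds give Lipschitz bounds for the Euclidean distance, up to a factor depending on $\Omega$.

\section{Lipschitz regularity}\label{sec:lip}

Let $u$ be a classical solution of \eqref{eq:ep} on some time interval. It is of class $C^{2+\theta,1+\theta/2}$ up to the boundary and up to $t=0$, and smooth in $\Omega$ for $t>0$. Schauder estimates for difference quotients in time show that $u_t$ is $C^{2,1}$ up to $\partial\Omega$ for $t>0$, with $\partial_\nn u_t=0$. Put
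\[
a=I-\nu\otimes\nu,\qquad f=c_\ep-\sigma u,\qquad Q=\frac1w\,a^{1/2}D^2u\,a^{1/2}.
\]
The equation reads $u_t=\tr(aD^2u)+fw$, that is, $\tr Q=u_t/w-f$. Define
\[
\cL\xi=\xi_t-\tr(aD^2\xi)+\frac2w\,aDw\cdot D\xi-f\,\nu\cdot D\xi .
\]

\begin{lemma}\label{lem:id}
We have $\cL u_t=-\sigma wu_t$. For $\varphi\in C^2(\Ob)$,
\begin{equation}\label{eq:id}
\cL(\varphi w)=-w\Big[\tr(aD^2\varphi)+f\,\nu\cdot D\varphi+\varphi\big(|Q|^2-\nu\cdot Dc_\ep+\sigma\,\nu\cdot Du\big)\Big].
\end{equation}
On $\partial\Omega$ we have $\partial_\nn w\le-\kappa|\nu|^2w$.
\end{lemma}

\begin{proof}
Regarding $a$ as a function of $p=Du$, we have $a^{ij}_{p_l}u_{ij}=-\frac2w(aDw)_l$. Differentiating the equation therefore gives $\cL u_t=-\sigma wu_t$ and $\cL u_k=((c_\ep)_k-\sigma u_k)w$. Since $w_i=\nu_ku_{ki}$ and $w_{ij}=\nu_ku_{kij}+a^{kl}u_{ki}u_{lj}/w$,
\[
\cL w=\nu_k\cL u_k-w|Q|^2=w\big(\nu\cdot Dc_\ep-\sigma\,\nu\cdot Du-|Q|^2\big).
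\]
In $\cL(\varphi w)=\varphi\cL w+w\cL\varphi-2aDw\cdot D\varphi$ the terms containing $aDw$ cancel, and \eqref{eq:id} follows. Finally, differentiating $Du\cdot\nn=0$ in the tangential direction $Du$ gives $w\,\partial_\nn w=-D\nn\,Du\cdot Du\le-\kappa|Du|^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ep}]
We first work on any interval where a classical solution exists. The maximum principle gives $|u|\le N+\ep\|c_\ep\|_\infty t$ if $\sigma=0$, and $|u|\le\max\{N,\|c_\ep\|_\infty\}$ if $\sigma=1$. In both cases $|f|\le C$. Since $w\ge\ep$, the maximum principle applied to $\cL u_t+\sigma wu_t=0$ gives the bound on $u_t$, with $M=\sup_\ep\|u_t(\cdot,0)\|_\infty<\infty$.

Let $d\in C^2(\Ob)$ be nonnegative and equal to $\dist(\cdot,\partial\Omega)$ near $\partial\Omega$. Fix $\Lambda>\max|\kappa|$, and set $\rho=e^{\Lambda d}\ge1$ and $G=\rho w$. By Lemma \ref{lem:id} and $\nu\cdot Du\ge w-1$,
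\[
\partial_\nn G<0\ \text{ on }\partial\Omega,\qquad \cL G\le G\Big(C-\frac{\sigma G}{\max\rho}\Big)\ \text{ in }\Omega.
\]
Thus $G\le e^{Ct}\max G(\cdot,0)$, which completes \eqref{eq:local}. If $\sigma=1$, the maximum of $tG$ on $\Ob\times[0,T]$ is attained at a point with $x\in\Omega$ and $t>0$. At this point
\[
0\le\cL(tG)\le G\Big(1+CT-\frac{tG}{\max\rho}\Big).
\]
Hence $T\,G(\cdot,T)\le(1+CT)\max\rho$, which gives \eqref{eq:universal}.

With these bounds on $u$ and $Du$, the equation is uniformly parabolic on bounded time intervals for fixed $\ep$. Global existence follows from the classical theory \cite[Chapter XIII]{L}. Identity \eqref{eq:energy} follows by integrating $w_t=\nu\cdot Du_t$ by parts, using $\nu\cdot\nn=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
By \eqref{eq:universal} there is $K_1=K_1(N,\Omega,\|c\|_{C^1})$ such that the solution $h$ of \eqref{eq:h} with data $g\in\cD$, $|g|\le N$, satisfies
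\[
|h(x,t)-h(y,t)|\le K_1(1+1/t)|x-y|.
\]
We prove \eqref{eq:harnack} with $K=2K_1$. By density we may assume $u_0\in\cD$, and by monotonicity in the force we may assume $x\ne y$.

Suppose that $u^{s'}(y,t)>u^s(x,t)$. Choose a smooth nondecreasing $\Theta:\R\to[-N,N]$ which maps these two numbers to $N$ and $-N$, and let $g=\Theta(u_0)\in\cD$. Then
\[
S^{c-s'}_tg(y)=N\ge s',\qquad S^{c-s}_tg(x)=-N\le s.
\]
By \eqref{eq:sign}, $h(y,t)\ge s'$ and $h(x,t)\le s$. Hence $s'-s\le K_1(1+1/t)|x-y|$. This proves \eqref{eq:harnack}.

Now let $K'$ be the constant in \eqref{eq:harnack} for $N+1$, and let $r=K'(1+1/t)|x-y|$. If $r\le1$ and $|s|\le N$, both $u^s(x,t)$ and $u^s(y,t)$ lie between $u^{s+r}(x,t)$ and $u^{s-r}(x,t)$. The left side of \eqref{eq:mean} is then at most
\[
\int_{-N-r}^{-N+r}u^s(x,t)\,ds-\int_{N-r}^{N+r}u^s(x,t)\,ds\le2r\osc u_0.
\]
If $r>1$, it is at most $2N\osc u_0\le2Nr\osc u_0$. Enlarging $K$ gives \eqref{eq:mean}.
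\end{proof}

\begin{proof}[Proof of the Lipschitz estimate in Theorem \ref{thm:W}]
Let $u$ solve \eqref{eq:ep} with $\sigma=0$ and $g=u_0\in\cD$. Since $|u_t|\le M$, it suffices to bound $w$ independently of $t$ and of small $\ep$. In this proof $C$ depends only on $\Omega$, $c$ and the data in (W).

Let $\psi w$ attain its maximum over $\Ob\times[0,T]$ at $(x,t)$. Since $\psi$ is bounded above and away from zero, we need only bound $w(x,t)$. We may assume $t>0$ and $w(x,t)\ge1$. Then $1-|\nu|^2=\ep^2/w^2\le\ep^2$ at $(x,t)$. Let $\varphi$ be given by (W) at $x$. The function $\varphi w$ also attains its maximum at $(x,t)$.

\smallskip\noindent\textbf{Case 1: $x\in\partial\Omega$.} By Lemma \ref{lem:id},
\[
0\le\partial_\nn(\varphi w)\le w\big(\partial_\nn\varphi-\kappa\varphi|\nu|^2\big)\le w(-\gamma+C\ep^2).
\]
This is impossible for small $\ep$.

\smallskip\noindent\textbf{Case 2: $x\in\Omega$.} Let $e=Du/|Du|$. At $(x,t)$ we have $Dw=-wD\varphi/\varphi$, $e\cdot Dw=|\nu|D^2u\,e\cdot e$ and $a^{1/2}e=(\ep/w)e$. Therefore
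\[
|Qe\cdot e|=\frac{\ep^2}{w^2}\,\frac{|e\cdot D\varphi|}{|\nu|\varphi}\le C\ep^2 .
\]
The Cauchy--Schwarz inequality on $e^\perp$ gives
\[
(n-1)|Q|^2\ge(\tr Q-Qe\cdot e)^2=\Big(c_\ep-\frac{u_t}{w}+Qe\cdot e\Big)^2\ge c^2-C\Big(\frac Mw+\ep\Big).
\]
Since $\cL(\varphi w)\ge0$ at $(x,t)$, the bracket in \eqref{eq:id} is nonpositive. Replacing $\nu$ by $e$ and $c_\ep$ by $c$ in its other terms costs at most $C\ep$. So (W) yields $0\ge\gamma-C(M/w+\ep)$. For small $\ep$ we conclude that $w(x,t)\le2CM/\gamma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:W}]
(i) Choose $\beta>\max\{C_0,0\}$ such that $\frac{c^2}{n-1}-|Dc|>\beta(|c|+\frac{n-1}R)$ on $\Ob$. Let $\Phi$ consist of the constant $1$ and the functions
\[
\varphi_y(x)=1+\frac{\beta}{2R}\big(R^2-|x-y+R\nn(y)|^2\big),\qquad y\in\partial\Omega,
\]
and let $\psi=\max_{\varphi\in\Phi}\varphi$. At $y\in\partial\Omega$ we have $\psi(y)=1=\varphi_y(y)$ and $\kappa\varphi_y-\partial_\nn\varphi_y=\kappa+\beta\ge\beta-C_0>0$. At $x\in\Omega$, any $\varphi\in\Phi$ with $\varphi(x)=\psi(x)$ satisfies $\varphi\ge1$, $|D\varphi|\le\beta$ and $D^2\varphi\ge-\frac\beta RI$. The interior inequality follows.

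(ii) Take $\psi=\varphi=c$. The first order terms cancel.

(iii) For small $\beta>0$, the function $\psi=\varphi=1+\beta|x|^2$ satisfies (W) with $c\equiv0$. Since $\Phi$ is bounded, (W) always survives a $C^1$-small change of $c$.
\end{proof}

\section{Large time behavior of the solution}\label{sec:time}

\begin{lemma}\label{lem:unif}
Let $g\in\cD$. Let $z$ be the solution of \eqref{eq:h} with data $g$, or, if {\rm(W)} holds, the solution of \eqref{eq:main} with data $g$. As $t\to\infty$, $z(\cdot,t)$ converges uniformly to a Lipschitz stationary solution of the same problem.
\end{lemma}

\begin{proof}
We follow \cite[Section 4]{JKMT}. In both cases $z$ is bounded, and Section \ref{sec:lip} gives $w\le L$ for $t\ge1$ and small $\ep$. Integrate \eqref{eq:energy} over $[1,T]$ and let $\ep\to0$. By weak lower semicontinuity, $\int_1^T\!\int_\Omega z_t^2$ is bounded independently of $T$.

Since $z$ is globally Lipschitz, there are $t_j\to\infty$ such that $z(\cdot,t_j+\cdot)$ converges locally uniformly to a Lipschitz solution $k$. As $\int_{t_j}^\infty\!\int_\Omega z_t^2\to0$, the function $k$ does not depend on $t$. By nonexpansiveness, $\|z(\cdot,t)-k\|_\infty\le\|z(\cdot,t_j)-k\|_\infty$ for $t\ge t_j$.
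\end{proof}

Fix a sequence $(g_j)\subset\cD$ which is dense in $C(\Ob)$. Let $h_j$ solve \eqref{eq:h} with data $g_j$, and let $k_j=\lim_{t\to\infty}h_j(\cdot,t)$. Define $\cE_0$ as the set of $s$ such that, for some $j$, either $|\{k_j=s\}|>0$ or $s$ is a local maximum or local minimum value of $k_j$ on $\Ob$. A local extreme value is the maximum or minimum over the intersection of $\Ob$ with a rational ball. Hence $\cE_0$ is countable.

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Let $s\notin\cE_0$. The set $Z=\bigcup_j\{k_j=s\}$ is null. Given $u_0\in C(\Ob)$, put
\[
\overline v(x)=\limsup_{(y,t)\to(x,\infty)}u^s(y,t),\qquad\underline v(x)=\liminf_{(y,t)\to(x,\infty)}u^s(y,t).
\]
These are the half-relaxed limits of the time translates of $u^s$. They are therefore a subsolution and a supersolution of \eqref{eq:stat}.

Given $\lambda\in\R$ and $\delta>0$, choose $j$ with $\|g_j-(u_0-\lambda+s)\|_\infty<\delta$. Then $|S^{c-s}_tg_j-(u^s-\lambda+s)|<\delta$ for all $t$. If $k_j(x)>s$, then $h_j(y,t)>s$ for $y$ near $x$ and $t$ large, and \eqref{eq:sign} gives $u^s(y,t)>\lambda-\delta$. With the symmetric statement, we obtain for all $x\in\Ob$
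\begin{equation}\label{eq:key}
k_j(x)>s\ \Longrightarrow\ \underline v(x)\ge\lambda-\delta,\qquad
k_j(x)<s\ \Longrightarrow\ \overline v(x)\le\lambda+\delta.
\end{equation}
If $\underline v(x)<\overline v(x)$, choose $\lambda$ and $\delta$ with $\underline v(x)<\lambda-\delta<\lambda+\delta<\overline v(x)$. Then \eqref{eq:key} forces $k_j(x)=s$, so $x\in Z$. Thus $v$ exists on $\Ob\setminus Z$, and convergence in $L^p$ follows by dominated convergence.

It remains to identify $\overline v$ with the upper envelope $v^*$; the lower envelope is treated in the same way. Since $\overline v$ is upper semicontinuous, $v^*\le\overline v$. Let $x\in\Ob$ and $\lambda+\delta<\overline v(x)$. By \eqref{eq:key}, $k_j(x)\ge s$. As $s$ is not a local maximum value, $x$ lies in the closure of the relatively open set $\{k_j>s\}$. It therefore lies in the closure of $\{k_j>s\}\setminus Z$, where $v\ge\lambda-\delta$. Hence $v^*(x)\ge\lambda-\delta$. Letting $\delta\to0$ and $\lambda\to\overline v(x)$ gives $v^*(x)\ge\overline v(x)$.
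\end{proof}

\section{The growth of the gradient and the large time profile}\label{sec:trap}

For $A\subset\Ob$, write $A_r=\{x\in\Ob:\dist(x,A)\le r\}$.

\begin{definition}
A \emph{trap} for the force $c$ consists of disjoint nonempty compact sets $A^+,A^-\subset\Ob$ and a number $r>0$ with the following property. If $u_0\in C(\Ob;[0,1])$ equals $1$ on $A^+$ and $0$ on $A^-$, then $S^c_1u_0$ equals $1$ on $A^+_r$ and $0$ on $A^-_r$.
\end{definition}

Such functions $u_0$ exist, so $A^+_r$ and $A^-_r$ are disjoint.

\begin{lemma}\label{lem:trap}
Let $k\in C(\Ob)$ be a stationary solution with force $f\in C(\Ob)$, and let $\min k\le\lambda^-<\lambda^+\le\max k$. If $f<c$ on $\{k=\lambda^+\}$ and $f>c$ on $\{k=\lambda^-\}$, then $c$ has a trap.
\end{lemma}

\begin{proof}
Let $A^+=\{k\ge\lambda^+\}$ and $A^-=\{k\le\lambda^-\}$. Choose $\delta\in(0,1)$ with $|f-c|>\delta$ on $\{k=\lambda^\pm\}$. Let $u_0$ be as in the definition, and let $\eta\in(0,1)$. For small $\tau>0$ we have $u_0\ge1-\eta$ on $\{k\ge\lambda^+-\tau\}$, and $f\le c-\delta$ on $\{\lambda^+-\tau\le k\le\lambda^+\}$.

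Let $\Theta$ be continuous and nondecreasing, equal to $0$ below $\lambda^+-\tau$ and to $1-\eta$ above $\lambda^+$. By Lemma \ref{lem:loc}, $\Theta(k)$ is a stationary subsolution with force $c-\delta$, and $\Theta(k)\le u_0$. Letting $\eta\to0$, we get $S^{c-\delta}_1u_0=1$ on $A^+$. Symmetrically, $S^{c+\delta}_1u_0=0$ on $A^-$. By \eqref{eq:harnack} with $N=1$,
\[
S^{c-\delta}_1u_0(y)\le S^c_1u_0(x)\le S^{c+\delta}_1u_0(y)\qquad\text{if }|x-y|\le r:=\frac\delta{2K}.
\]
Thus $A^\pm$ and $r$ form a trap.
\end{proof}

\begin{lemma}\label{lem:blow}
If $c$ has a trap, then for some $u_0\in\cD$ the solution $u$ of \eqref{eq:main} is not uniformly continuous on $\Ob\times[0,\infty)$, and $\sum_{m\ge1}\|Du(\cdot,m)\|_{L^\infty}^{-1}<\infty$.
\end{lemma}

\begin{proof}
Choose $u_0\in\cD$ with values in $[0,1]$, equal to $1$ on $A^+$ and to $0$ outside $A^+_r$. To obtain it, approximate a continuous function with these properties by an element of $\cD$, and compose with a smooth step function.

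Since $S^c_1u_0=1$ on $A_r^+$, we have $\min\{1,ju_0\}\le S^c_1u_0$ for every $j\ge1$. Applying $S^c_m$ gives $\min\{1,ju(\cdot,m)\}\le u(\cdot,m+1)$. So $u(\cdot,m+1)=1$ wherever $u(\cdot,m)>0$, and the sets $G_m=\{0<u(\cdot,m)<1\}$ are pairwise disjoint.

By induction, $u(\cdot,m)$ equals $1$ on $A^+_r$ and $0$ on $A^-_r$ for all integers $m\ge1$. The Poincar\'e inequality gives $\alpha>0$, independent of $m$, such that
\[
\alpha\le\int_\Omega|Du(\cdot,m)|\le|G_m|\,\|Du(\cdot,m)\|_{L^\infty}.
\]
Since $\sum|G_m|\le|\Omega|$, the series converges. Each $u(\cdot,m)$ takes the value $1/2$, so uniform continuity would give $\inf_m|G_m|>0$. This is impossible.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:W}]
By density and nonexpansiveness we may assume $u_0\in\cD$. By Lemma \ref{lem:unif}, $u(\cdot,t)$ converges uniformly to a Lipschitz stationary solution $v$ with force $c$.

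Suppose that $v$ is not constant. Take $\chi\in C^\infty(\Ob)$ equal to $1$ on $\{v=\max v\}$ and to $-1$ on $\{v=\min v\}$. For small $\tau>0$ the force $\tilde c=c+\tau\chi$ still satisfies (W). Hence all solutions with force $\tilde c$ and data in $\cD$ are globally Lipschitz. On the other hand, Lemma \ref{lem:trap}, applied with $k=v$ and $f=c$, shows that $\tilde c$ has a trap. This contradicts Lemma \ref{lem:blow}.
\end{proof}

\section{Local minimizers and the sharp criterion}\label{sec:min}

We now show that, for all but countably many $s$, traps for $c-s$ exist exactly when $J_{c-s}$ has a nontrivial local minimizer. In this section inclusions between measurable sets are understood up to null sets. See \cite{M} for the basic facts on perimeters.

\begin{lemma}\label{lem:trapmin}
If $c$ has a trap, then $J_c$ has a nontrivial local minimizer.
\end{lemma}

\begin{proof}
Write $\mathcal J(z)=\int_\Omega|Dz|-\int_\Omega cz$. By \eqref{eq:energy} and lower semicontinuity, $\mathcal J(S^c_1g)\le\mathcal J(g)$ for $g\in\cD$. The resolvent approximation of Section \ref{sec:pre} extends this to $g\in C^\infty(\Ob)$.

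Let $F$ minimize $J_c$ in the class $\mathcal C$ of sets which contain $A^+_{r/2}$ and miss $A^-_{r/2}$. Take $\xi_j\in C^\infty(\Ob;[0,1])$ with $\xi_j\to\mathbf 1_F$ in $L^1$ and $\int_\Omega|D\xi_j|\to\Per(F;\Omega)$. Take smooth cutoffs $\zeta^\pm$ with values in $[0,1]$, equal to $1$ on $A^\pm$ and supported in $A^\pm_{r/2}$. The functions
\[
z_j=\zeta^++(1-\zeta^+-\zeta^-)\xi_j
\]
take values in $[0,1]$, equal $1$ on $A^+$ and $0$ on $A^-$, and tend to $\mathbf 1_F$ in $L^1$. Since $(1-\xi_j)D\zeta^+$ and $\xi_jD\zeta^-$ tend to $0$ in $L^1$, we have $\limsup\mathcal J(z_j)\le J_c(F)$.

A subsequence of $S^c_1z_j$ therefore converges in $L^1$ to some $z\in BV(\Omega;[0,1])$ with $\mathcal J(z)\le J_c(F)$, $z=1$ on $A^+_r$ and $z=0$ on $A^-_r$. By the coarea formula, $E=\{z>\lambda\}$ satisfies $J_c(E)\le J_c(F)$ for some $\lambda\in(0,1)$. Thus $E$ minimizes $J_c$ in $\mathcal C$, contains $A^+_r$ and misses $A^-_r$. Every modification of $E$ in $\{\dist(\cdot,\partial E)<r/2\}$ stays in $\mathcal C$.
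\end{proof}

For the converse we use the Rudin--Osher--Fatemi minimizer. The next lemma is essentially known \cite{C,P}. We include a proof because we also need the viscosity property.

\begin{lemma}\label{lem:rof}
For each $c\in C^1(\Ob)$ there is a Lipschitz stationary solution $k=k[c]$ of \eqref{eq:h} such that, for every $s$, every global minimizer $E$ of $J_{c-s}$ satisfies $\{k>s\}\subset E\subset\{k\ge s\}$.
\end{lemma}

\begin{proof}
Solve \eqref{eq:ep} with $\sigma=1$ and $g=0$. Let $k^\ep$ and $\nu^\ep$ be the values of $u$ and $\nu$ at time $\ep^{-2}$. By \eqref{eq:universal}, $k^\ep\to k$ uniformly along a subsequence, with $k$ Lipschitz. By \eqref{eq:local}, both $u_t$ and $u_t/w$ are bounded by $M\ep^{-1}e^{-1/\ep}$ at that time. Hence $k$ is a stationary solution of \eqref{eq:h}, and $\div\nu^\ep\to k-c$ uniformly.

Since $|\nu^\ep|\le1$ and $\nu^\ep\cdot\nn=0$, we have $-\int_F\div\nu^\ep\le\Per(F;\Omega)$ for every $F$. In the limit,
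\begin{equation}\label{eq:cal}
J_{c-s}(F)\ge\int_F(s-k)\,dx .
\end{equation}
For smooth nondecreasing $\Theta$, the inequality $|Dk^\ep|\le\nu^\ep\cdot Dk^\ep+\ep$ gives
\[
\int_\Omega|D\Theta(k^\ep)|\le-\int_\Omega\Theta(k^\ep)\div\nu^\ep+O(\ep).
\]
Letting $\ep\to0$ and then $\Theta\to\mathbf 1_{(s,\infty)}$, we find that equality holds in \eqref{eq:cal} for $F=\{k>s\}$. This set also minimizes the right side of \eqref{eq:cal}. So every minimizer of $J_{c-s}$ minimizes that right side, which is the claim.
\end{proof}

For each open ball $B$ with rational center and radius, fix a smooth $\zeta_B\ge0$ with $\{\zeta_B>0\}=B$. Let $\mathcal X$ be the countable set of integer linear combinations of these functions. Let $\cE_1$ be the countable set of local extreme values of the functions $k[c+\chi]$, $\chi\in\mathcal X$.

\begin{lemma}\label{lem:mintrap}
If $s\notin\cE_1$ and $J_{c-s}$ has a nontrivial local minimizer $E$, then $c-s$ has a trap.
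\end{lemma}

\begin{proof}
\textbf{Step 1.} We show that $E$ is a global minimizer of $J_{c-s+\chi}$ for some $\chi\in\mathcal X$ which vanishes near $\partial E$.

Write $f=c-s$ and $d=\dist(\cdot,\partial E)$, and let $r$ be as in the definition of a local minimizer. The set $\Ob\setminus\partial E$ is the disjoint union of two relatively open sets $U_1\subset E$ and $U_0\subset\Ob\setminus E$. The sets $V_i=U_i\cap\{d\ge r/2\}$ are compact and disjoint. Fix $r_0\in(0,r/2)$ less than their distance. Given $N\ge\|f\|_\infty+1$, cover each $V_i$ by finitely many rational balls $B$ with $\overline B\cap\Ob\subset U_i$. This yields $\chi\in\mathcal X$ which vanishes near $\partial E$ and satisfies
\[
\chi\ge0\text{ on }U_1,\qquad\chi\le0\text{ on }U_0,\qquad|\chi|\ge N\text{ on }V_0\cup V_1.
\]
Let $F$ be a global minimizer of $J_{f+\chi}$. Comparison with $E$ gives
\begin{equation}\label{eq:pen}
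\int_{E\triangle F}|\chi|\le J_f(E)-J_f(F)\le\Per(E;\Omega)+\|f\|_{L^1}.
\end{equation}

Let $x\in U_1$ with $d(x)\ge r$, so that $B(x,r_0)\cap\Ob\subset V_1$. Put $G_\tau=(B(x,\tau)\cap\Omega)\setminus F$ and $\mu(\tau)=|G_\tau|$. Compare $F$ with $F\cup G_\tau$, using $f+\chi\ge1$ on $V_1$. For almost every $\tau<r_0$ this gives $\Per(F;B(x,\tau)\cap\Omega)+\mu\le\mu'$. Hence
\[
\mu^{1-1/n}\le C_\Omega\big(\Per(G_\tau;\Omega)+\mu\big)\le2C_\Omega\,\mu'
\]
by the Sobolev inequality in $\Omega$. If $\mu>0$ on $(0,r_0)$, then $\mu(r_0)\ge(r_0/(2nC_\Omega))^n$. This contradicts \eqref{eq:pen} once $N$ is large, independently of $x$. So $F$ contains a neighborhood of $x$ in $\Omega$. The same argument applies to the complement of $F$ at points of $U_0$.

Thus $E\triangle F\subset\{d<r\}$, and local minimality gives $J_f(E)\le J_f(F)$. It follows that
\[
J_{f+\chi}(E)=J_{f+\chi}(F)+J_f(E)-J_f(F)-\int_{E\triangle F}|\chi|\le J_{f+\chi}(F).
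\]

\smallskip\noindent\textbf{Step 2.} Let $k=k[c+\chi]$. By Lemma \ref{lem:rof}, $\{k>s\}\subset E\subset\{k\ge s\}$. Since $0<|E|<|\Omega|$ and $s$ is not an extreme value, $\min k<s<\max k$. Since $s$ is not a local extreme value, every neighborhood of a point of $\{k=s\}$ meets both $\{k>s\}$ and $\{k<s\}$. Hence $\{k=s\}\subset\partial E$, pointwise. By compactness, $\chi=0$ on $\{|k-s|\le\delta\}$ for small $\delta>0$.

Now $k$ is a stationary solution with force $c+\chi-k$, and this force equals $c-s\mp\delta$ on $\{k=s\pm\delta\}$. Lemma \ref{lem:trap} provides a trap for $c-s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
Let $\cE=\cE_0\cup\cE_1$ and $s\notin\cE$. By Lemmas \ref{lem:trapmin} and \ref{lem:mintrap}, (a) holds exactly when $c-s$ has no trap. Lemma \ref{lem:blow} then gives (c)$\Rightarrow$(a), as well as the last assertion of the theorem. The implication (b)$\Rightarrow$(c) holds because $u^s$ is bounded and $\Theta^{-1}$ is continuous.

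\smallskip
(a)$\Rightarrow$(d). Let $k_j$ be as in Section \ref{sec:time}. If $\min k_j<s<\max k_j$, then Lemma \ref{lem:trap}, with $f=c-k_j$, $\lambda^-=\min k_j$ and $\lambda^+=\max k_j$, gives a trap for $c-s$. This is excluded by (a). As $s$ is not an extreme value of $k_j$, each $k_j-s$ is therefore everywhere positive or everywhere negative.

Suppose that $\underline v(x)<\overline v(y)$ for some $x,y\in\Ob$. Choose $\lambda$ and $\delta$ with $\underline v(x)<\lambda-\delta<\lambda+\delta<\overline v(y)$. Then \eqref{eq:key} gives $k_j(x)\le s\le k_j(y)$, a contradiction. So $\underline v$ and $\overline v$ equal the same constant, and the convergence is uniform by compactness.

\smallskip
(d)$\Rightarrow$(b). Let $u_0\in\cD$, and let $\lambda_*$ be the limit of $u^s$. Put $\omega_m=\sup_{t\ge m}\|u^s(\cdot,t)-\lambda_*\|_\infty$, which decreases to $0$. By \eqref{eq:local} there is a nondecreasing sequence $L_m\ge1$ such that $u^s(\cdot,t)$ is $L_m$-Lipschitz for $t\le m+1$. Define $\Theta$ by $\Theta(0)=0$ and
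\[
\Theta'(\lambda)=\sum_{j\ge0}\frac{2^{-j-1}}{L_j}\min\big\{1,\ (|\lambda-\lambda_*|-\omega_{j+1})^+\big\}.
\]
This function is continuous, at most $1$, and positive for $\lambda\ne\lambda_*$. If $|\lambda-\lambda_*|\le\omega_m$, the terms with $j<m$ vanish, so $\Theta'(\lambda)\le1/L_m$. Hence $\Theta(u^s(\cdot,t))$ is $1$-Lipschitz for $t\in[m,m+1]$ and every $m\ge0$. By \eqref{eq:local}, $\Theta(u^s)$ is also $M$-Lipschitz in time.
\end{proof}

\begin{remark}\label{rem:exc}
The exceptional set in Theorem \ref{thm:iff} cannot be removed. Let $c\equiv0$ and $s=0$. Let $\Omega$ be smooth and convex, with $\Omega\cap\{|x_1|<1\}=(-1,1)\times\Omega'$. Then $\Omega\cap\{x_1>0\}$ is a nontrivial local minimizer of the perimeter. Also, $\Theta(x_1)$ is a stationary solution whenever $\Theta$ is smooth and $\Theta'$ is supported in $(-1,1)$. So (a) and (d) fail. However, (b) and (c) hold, because in a convex domain with $c\equiv0$ all solutions with data in $\cD$ are globally Lipschitz \cite{GOS}, \cite[Remark 1]{JKMT}.
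\end{remark}

\end{document}
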